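\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Thm}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{{\bf A short proof of the lower bounds\\ for dimensional preimage entropies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a dominant meromorphic self-map $f$ of a compact complex manifold. De Th\'elin proved three inequalities which bound the dimensional preimage entropies of $f$ from below by the entropy and the Lyapunov exponents of an invariant measure.

We obtain all three by one argument, based on the contraction principle and the mean value inequality. It also removes the gap assumption on the exponents.
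\end{abstract}

Classification: 37B40, 37F10, 32H50.

\section*{Introduction}

Throughout, $f$ is a dominant meromorphic self-map of a compact complex manifold $X$ of dimension $k$, and $d$ is the distance of a Hermitian metric. We write $I$ for the indeterminacy set of $f$, and $\Ac$ for the union of $I$ and the critical set.

M. Hurley (\cite{Hu}) introduced an entropy which counts separated orbits ending at a common point. H. De Th\'elin and G. Vigny (\cite{DetVig}) introduced another one, in which points are replaced by local analytic sets. The dimensional preimage entropies of De Th\'elin (\cite{Det2}) combine the two ideas. We recall their definition.

In charts we use the norm $|z|=\max_i|z_i|$. The family $X_l^{\delta,n}$ consists of the sets $W\subset X$ with two properties. First, in a chart, $W$ is the graph of a holomorphic map $\Phi$ with $\Lip\Phi\le1$ over a ball of radius $e^{-\delta n}$ in a complex plane of dimension $l$. Second, $f^j(W)\cap I=\emptyset$ for $0\le j<n$. The family $X_m^\delta$ consists of the holomorphic graphs with $\Lip\Phi\le1$ over an $m$-dimensional ball of radius $\delta$, with $\Phi$ vanishing at the center. Graphs of dimension $0$ are points, and graphs of dimension $k$ are balls.

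A collection of sets (or of points) is \emph{$(n,\delta)$-separated} if for any two of its members $W\ne W'$ there is $j\in\{0,\dots,n-1\}$ such that $d(f^j(y),f^j(y'))\ge\delta$ for all $y\in W$ and $y'\in W'$.

\begin{Def}[\cite{Det2}]
Let $0\le l\le m\le k$. Denote by $N_l(n,\delta,\Delta)$ the largest cardinality of an $(n,\delta)$-separated collection of elements of $X_l^{\delta,n}$ contained in $f^{-n}(\Delta)$. Then
$$h^{top}_{(m,l)}(f)=\limsup_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1n\log\sup_{\Delta\in X_m^\delta}N_l(n,\delta,\Delta).$$
\end{Def}

Our aim is a short proof of the following result.

\begin{Thm}
Suppose that the probability measure $\mu$ is invariant and ergodic, and that $\int\log d(x,\Ac)\,d\mu(x)>-\infty$. Let $\chi_1\ge\dots\ge\chi_k$ be its Lyapunov exponents, and let $s\ge0$ be the number of positive ones. Then, for every $p$ with $s\le p\le k$,
$$h^{top}_{(k-p,k-p)}(f)\ \ge\ h_\mu(f)+2\chi_{s+1}+\dots+2\chi_p .$$
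\end{Thm}

Theorems 1, 2 and 3 of \cite{Det2} are respectively the case $p=s$, the case $s<p<k$ with $\chi_p>\chi_{p+1}$, and the case $p=k$. The gap $\chi_p>\chi_{p+1}$ is not needed here. The case $p=k$ is a relative of the Ruelle inequality of folding type, proved for smooth maps by P.-D. Liu (\cite{Liu}) and by G. Liao and S. Wang (\cite{LW}).

We keep the counting scheme of \cite{Det2}: take many separated orbits, attach to the end of each one a set whose projection has large volume, and choose for $\Delta$ a fiber which meets many of these sets. Schemes of this kind go back to \cite{Det1} and to S. Newhouse (\cite{Ne}). What changes is the local analysis. In \cite{Det2} it uses Pesin charts on the natural extension, forward and backward graph transforms, comparisons between the charts of different orbits, and a volume estimate by foliations and the coarea formula. We replace these by three observations.

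\begin{itemize}
\item Along an orbit of length $n$, changes of coordinates of size $e^{o(n)}$ make the derivative of $f$ a constant diagonal matrix. This is a classical property of Lyapunov regular systems. Adding a Gaussian elimination, we leave only finitely many possible directions for $\Delta$.
\item On an exponentially small ball, the nonlinear terms have Lipschitz constant much smaller than $1/n$. Nearby orbits are then given by a contraction, whether or not the exponents are distinct or nonzero. This is the Lyapunov--Perron method, in the form of a boundary value problem as in L.~P. Shilnikov's work (\cite{Sh}).
\item The set whose volume is needed is the image of a polydisc by an injective holomorphic map. It is therefore enough to compute a Jacobian at one point.
\end{itemize}

No result of \cite{Det2} is used. The first paragraph proves two standard facts, for completeness. In the second we construct the coordinates, solve the boundary value problem and deduce the Theorem.

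\section{Two standard facts}

Let $\mu$ be as in the Theorem. The set $\Omega$ of points whose forward orbit avoids $\Ac$ has full measure. We write $B_l(r)$ for the open polydisc $\{|z|<r\}$ of $\Cc^l$. The letters $c,C$ denote positive constants which depend only on $X$, $f$ and the atlas, and may change from line to line.

The first Lemma is a form of one half of Katok's entropy formula (\cite{Ka}). The proof does not require $f$ to be continuous.

\begin{Lem}\label{points}
Let $h<h_\mu(f)$ and let $\delta>0$ be small enough. Suppose that $Y_n\subset\Omega$ are sets such that almost every point belongs to $Y_n$ for all large $n$. Then, for $n$ large, $Y_n$ contains at least $e^{nh}$ points which are $(n,2\delta)$-separated.
\end{Lem}

\begin{proof}
Take $\gamma>0$ and a finite Borel partition $\mathcal P$ with $h_\mu(f,\mathcal P)\ge h+2\gamma$. Take $0<t<1/2$ with
$$-t\log t-(1-t)\log(1-t)+t\log\#\mathcal P\le\gamma .$$
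Choose a compact subset of each atom, so that their union $K$ has measure greater than $1-t/2$. We require that these compact sets be at mutual distance at least $4\delta$.

Let $E$ be a maximal $(n,2\delta)$-separated subset of $Y_n$. It is finite because $X^n$ is compact. The sets
$$\{y\in\Omega:\ d(f^j(y),f^j(x))<2\delta\ \text{ for }0\le j<n\},\qquad x\in E,$$
cover $Y_n$, so their union $Z_n$ has measure greater than $1-t/2$ for $n$ large. Making them disjoint and adding $X\setminus Z_n$, we get a partition $\mathcal Q$ with at most $\#E+1$ atoms.

Let $j<n$. On $Z_n\cap f^{-j}(K)$, which has measure greater than $1-t$, the $\mathcal Q$-atom of a point determines its $f^{-j}\mathcal P$-atom. By Fano's inequality (\cite{CT}, Chapter 2) and the choice of $t$, we have $H_\mu(f^{-j}\mathcal P\,|\,\mathcal Q)\le\gamma$. Hence
$$n(h+2\gamma)\le H_\mu\Big(\bigvee_{j=0}^{n-1}f^{-j}\mathcal P\Big)\le\log(\#E+1)+n\gamma ,$$
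and $\#E\ge\frac12e^{n(h+\gamma)}\ge e^{nh}$ for $n$ large.
\end{proof}

The second Lemma is the inverse function theorem with explicit radii.

\begin{Lem}\label{graph}
Let $1\le l\le k$ and let $r>0$ be small enough in terms of $k$. Let $\phi:B_l(r)\to\Cc^k$ be holomorphic, with $|\phi|\le1$ and $|\phi'(0)v|\ge r|v|$ for all $v$. Then the image of $\phi$ contains the graph of a holomorphic map $\Phi$, with $\Lip\Phi\le1$, over a ball of radius $r^6$ in the plane $\phi(0)+\phi'(0)\Cc^l$.
\end{Lem}

\begin{proof}
Use unitary coordinates centered at $\phi(0)$ in which this plane is $\Cc^l\times\{0\}$. After a linear change of variable, $\phi$ takes the form $t\mapsto(t+\alpha(t),\beta(t))$ on $B_l(cr^2)$, where $\alpha,\beta$ are bounded by $C$ and vanish at $0$ together with their first derivatives. Cauchy's estimates give $\|\alpha'(t)\|+\|\beta'(t)\|\le Cr^{-4}|t|\le Cr\le1/2$ for $|t|\le r^5$. By the contraction principle, $\mathrm{id}+\alpha$ has a holomorphic $2$-Lipschitz inverse on $B_l(r^5/2)$. The map $\Phi=\beta\circ(\mathrm{id}+\alpha)^{-1}$ is then $2Cr$-Lipschitz on this ball. Returning to the original norm changes the radius $r^5/2$ and the constant $2Cr$ only by bounded factors.
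\end{proof}

\section{Proof of the Theorem}

Fix $p$ with $s\le p\le k$, and put
$$\Lambda=\diag(e^{\chi_1},\dots,e^{\chi_k}),\qquad \Sigma=\chi_{s+1}+\dots+\chi_p .$$

\subsection{Oseledets' Theorem and diagonal coordinates}

From a finite atlas, choose for each $x$ a chart $\varphi_x$, in a Borel way, and put $\tau_x(v)=\varphi_x^{-1}(\varphi_x(x)+v)$. By compactness we can arrange that the $\tau_x$ are defined on a fixed polydisc $B_k(\epsilon_0)$ with $\epsilon_0<1$, that they are uniformly bi-Lipschitz, and that the image of $\tau_x$ contains a ball of fixed radius around $x$. Put
$$f_x=\tau_{f(x)}^{-1}\circ f\circ\tau_x,\qquad \rho(x)=\min(1,d(x,\Ac)).$$

There is $\nu\ge1$ such that
\begin{equation}\label{loj}
\|Df(x)^{\pm1}\|\le C\rho(x)^{-\nu}\qquad(x\notin\Ac).
\end{equation}
This is well known (see Lemma 2.1 in \cite{DiDu} and Lemma 7 in \cite{Det1}), and it needs no K\"ahler assumption. Indeed, desingularizing the graph gives $f=F_2\circ F_1^{-1}$, where $F_1,F_2$ are holomorphic maps from a compact manifold to $X$ and $F_1$ is an isomorphism over $X\setminus I$. Their Jacobians vanish only in $F_1^{-1}(\Ac)$. By {\L}ojasiewicz's inequality (\cite{Lo}, IV.7), each is bounded below in modulus by a constant times a power of the distance to its zero set, hence by $c(\rho\circ F_1)^\nu$. Cramer's rule gives (\ref{loj}).

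It follows from (\ref{loj}) that, for $c$ small,
\begin{equation}\label{domain}
\tau_x\big(B_k(c\rho(x)^\nu)\big)\cap\Ac=\emptyset\quad\text{and}\quad f_x:B_k(c\rho(x)^\nu)\to B_k(\epsilon_0)\ \text{ is holomorphic.}
\end{equation}
It also follows that $\log^+\|f_x'(0)^{\pm1}\|$ is integrable. For $x\in\Omega$, write $A_j=f'_{f^j(x)}(0)$ and $M_j=A_{j-1}\cdots A_0$. The one-sided Oseledets Theorem (see \cite{Ru}) says that for almost every $x$ there is a basis $v_1,\dots,v_k$ of $\Cc^k$ with
\begin{equation}\label{ose}
\frac1j\log|M_jv_i|\longrightarrow\chi_i,\qquad\frac1j\log|\det M_j|\longrightarrow\chi_1+\dots+\chi_k .
\end{equation}

\begin{Pro}\label{coord}
Let $\epsilon>0$. For almost every $x$ and every $n\ge n_0(x,\epsilon)$, there are invertible matrices $C_0,\dots,C_n$ with the following properties, where $r=e^{-\epsilon n}$ and $\sigma_j=\tau_{f^j(x)}\circ C_j$.

1) $\|C_j^{\pm1}\|\le r^{-1/2}$ for $0\le j\le n$.

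2) $C_n=\Pi L$, where $\Pi$ is a permutation matrix and $L$ is lower triangular with diagonal entries $1$.

3) For $0\le j<n$, the set $\sigma_j(B_k(4r))$ avoids $\Ac$, the map $g_j=\sigma_{j+1}^{-1}\circ f\circ\sigma_j$ is holomorphic on $B_k(4r)$, and there
\begin{equation}\label{model}
g_j=\Lambda+R_j,\qquad R_j(0)=0,\quad R_j'(0)=0,\quad \Lip R_j\le\frac{e^{-|\chi_k|}}{2n}.
\end{equation}
\end{Pro}

\begin{proof}
Take $x\in\Omega$ satisfying (\ref{ose}) and $\log\rho(f^j(x))=o(j)$. The latter holds almost everywhere by Birkhoff's Theorem. The bounds $e^{o(n)}$ below depend on $x$ and are uniform in $0\le j\le n$.

Let $H_j$ be the matrix with columns $e^{-j\chi_i}M_jv_i$, $1\le i\le k$. Then $A_jH_j=H_{j+1}\Lambda$. By (\ref{ose}), the norms of its columns and the modulus of its determinant are $e^{o(j)}$. So Cramer's rule gives $\|H_j^{\pm1}\|\le e^{o(n)}$.

Apply Gaussian elimination to $H_n$, choosing at each step a pivot of largest modulus in the current column. This gives $H_n=\Pi LU$, where $\Pi$ and $L$ are as in 2), the entries of $L$ have modulus at most $1$, and $U$ is upper triangular. Thus $\|L^{\pm1}\|\le C$ and $\|U^{\pm1}\|\le e^{o(n)}$. Define
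$$C_j=H_j\,\Lambda^{j-n}U^{-1}\Lambda^{n-j}.$$
Then $C_n=\Pi L$, and we still have $A_jC_j=C_{j+1}\Lambda$. For $a\le b$, the $(a,b)$ entry of $\Lambda^{j-n}U^{\pm1}\Lambda^{n-j}$ is that of $U^{\pm1}$ multiplied by $e^{-(n-j)(\chi_a-\chi_b)}\le1$. The other entries vanish. Hence $\|C_j^{\pm1}\|\le e^{o(n)}$, which gives 1).

By (\ref{domain}) there is $K=e^{o(n)}$ such that $\sigma_j(B_k(1/K))$ avoids $\Ac$ and $g_j=C_{j+1}^{-1}\circ f_{f^j(x)}\circ C_j$ is holomorphic and bounded by $K$ on $B_k(1/K)$. Moreover $g_j(0)=0$ and $g_j'(0)=\Lambda$. For $n$ large we have $4r<1/(2K)$, and Cauchy's estimates give $\|R_j'\|\le CK^3r$ on $B_k(4r)$. This bound decreases exponentially with $n$, so 3) holds.
\end{proof}

\subsection{A boundary value problem}

In this paragraph $g_0,\dots,g_{n-1}$ are holomorphic maps on $B_k(4r)$ which satisfy (\ref{model}). An \emph{orbit} is a sequence $z=(z_0,\dots,z_n)$ in $B_k(4r)$ with $z_{j+1}=g_j(z_j)$. We call it \emph{small} if it lies in $B_k(2r)$. Let $P_q$ be the coordinate projection of $\Cc^k$ onto $\Cc^q=\Cc^q\times\{0\}$, and let $Q_q=\mathrm{id}-P_q$.

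\begin{Lem}\label{bvp}
Let $s\le q\le k$. Put $\lambda=1$ if $q=s$, and $\lambda=e^{\chi_q}$ if $q>s$.

1) An orbit $z$ is determined by $P_qz_n$ and $Q_qz_0$.

2) Let $z$ be a small orbit. There are orbits $z+u(w)$, depending holomorphically on $w\in B_k(r)$, such that
\begin{equation}\label{boundary}
P_qu_n(w)=\lambda^nP_qw,\qquad Q_qu_0(w)=Q_qw ,
\end{equation}
and $|u_j(w)|\le2|w|$ for all $j$.

3) If $z=0$ in 2), then $u_n(w)=\lambda^nP_qw+\Lambda^nQ_qw+O(|w|^2)$ as $w\to0$.
\end{Lem}

\begin{proof}
Write $P,Q$ for $P_q,Q_q$. We have $e^{-|\chi_k|}\le\lambda\le1$ and
\begin{equation}\label{dicho}
\|\Lambda^tP\|\le\lambda^t\quad(t\le0),\qquad\|\Lambda^tQ\|\le\lambda^t\quad(t\ge0).
\end{equation}
Let $z$ be an orbit. A sequence $z+u$ in $B_k(4r)$ is an orbit if and only if $u_{m+1}=\Lambda u_m+\xi_m(u)$ for all $m<n$, where $\xi_m(u)=R_m(z_m+u_m)-R_m(z_m)$. Solve this recurrence forward for $Qu$ and backward for $Pu$. Together with (\ref{boundary}), it is equivalent to $u=T_w(u)$, where
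\begin{align*}
T_w(u)_j={}&\lambda^n\Lambda^{j-n}Pw+\Lambda^jQw\\
&+\sum_{m=0}^{j-1}\Lambda^{j-1-m}Q\,\xi_m(u)-\sum_{m=j}^{n-1}\Lambda^{j-1-m}P\,\xi_m(u).
\end{align*}
Use the norm $\|u\|=\max_j\lambda^{-j}|u_j|$. By (\ref{dicho}), $\|T_w(0)\|\le|w|$. By (\ref{dicho}) and (\ref{model}), each of the $n$ terms of $T_w(u)_j-T_w(\tilde u)_j$ has norm at most
$$\lambda^{j-1-m}\cdot\frac{\lambda}{2n}\cdot\lambda^m\|u-\tilde u\|=\frac{\lambda^j}{2n}\|u-\tilde u\|.$$
So $T_w$ is $\frac12$-Lipschitz.

If two orbits $z$ and $z+u$ have the same data in 1), then $u$ and $0$ are both fixed by $T_0$. Hence $u=0$.

If $z$ is small and $|w|<r$, then $T_w$ is defined on $\{\|u\|\le2r\}$, because $\lambda\le1$, and it maps this ball to itself. Its fixed point $u(w)$ satisfies $\|u(w)\|\le2|w|$. It is holomorphic in $w$, as the uniform limit of the iterates of $0$ under $T_w$. This proves 2).

Finally, if $z=0$ then $\xi_m(u(w))=R_m(u_m(w))=O(|w|^2)$, and the formula for $T_w$ gives 3).
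\end{proof}

The volume estimate follows from existence for $q=s$ and uniqueness for $q=p$. We write $\vol$ for the Lebesgue measure of $\Cc^p$, with the convention that $\Cc^0$ has volume $1$.

\begin{Lem}\label{volume}
The set $\{P_pz_n:\ z\text{ a small orbit}\}$ contains an open subset $S$ of $\Cc^p$ with $\vol(S)\ge(\pi r^2)^pe^{2n\Sigma}$.
\end{Lem}

\begin{proof}
We may assume $p\ge1$. Apply Lemma \ref{bvp} 2) with $q=s$ and $z=0$, and restrict $w$ to $B_p(r)\subset\Cc^p$. We get small orbits $u(w)$ with $P_su_n(w)+Q_su_0(w)=w$. In particular $Q_pu_0(w)=0$. Define
$$G:B_p(r)\to\Cc^p,\qquad G(w)=P_pu_n(w).$$
By Lemma \ref{bvp} 1) with $q=p$, the value $G(w)$ determines the orbit $u(w)$, hence $w$. So $G$ is holomorphic and injective, and its image $S$ is open. By Lemma \ref{bvp} 3),
$$G'(0)=\diag(1,\dots,1,e^{n\chi_{s+1}},\dots,e^{n\chi_p}).$$
The mean value inequality for the holomorphic function $\det G'$ now gives
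\[\vol(S)=\int_{B_p(r)}|\det G'|^2\ \ge\ (\pi r^2)^p\,|\det G'(0)|^2=(\pi r^2)^pe^{2n\Sigma}.\qedhere\]
\end{proof}

\subsection{Counting the graphs}

Fix $h<h_\mu(f)$, and take $\delta<\epsilon_0$ small enough for Lemma \ref{points}. Put $\epsilon=\delta/6$ and $r=e^{-\epsilon n}$, so that $r^6=e^{-\delta n}$. The integer $n$ is large throughout. We first select separated points, then the set $\Delta$, and last a graph in $f^{-n}(\Delta)$ near many of these points.

\subsubsection{Choice of the points $x_1,\dots,x_N$}

Let $Y_n$ be the set of $x\in\Omega$ for which the matrices of Proposition \ref{coord} exist. By Lemma \ref{points}, it contains at least $e^{nh}$ points which are $(n,2\delta)$-separated. Fix such matrices for each of these points.

There are finitely many charts and permutations, and $X$ is compact. So, with a constant $c(\delta)>0$ independent of $n$, we can keep $N\ge c(\delta)e^{nh}$ of the points, say $x_1,\dots,x_N$, which have the same permutation $\Pi$ and the same chart $\varphi=\varphi_{f^n(x_i)}$, and for which the vectors
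$$b_i=\Pi^{-1}\big(\varphi(f^n(x_i))-\varphi(f^n(x_1))\big)$$
satisfy $|b_i|<\delta/2$. Denote by $\sigma_j^i$, $L_i$ and $S_i$ the objects attached to $x_i$ by Proposition \ref{coord} and Lemma \ref{volume}.

\subsubsection{Choice of $\Delta$}

Put $\theta=\tau_{f^n(x_1)}\circ\Pi$. For $v\in B_k(4r)$ we have
$$\sigma_n^i(v)=\theta(b_i+L_iv),\qquad|b_i+L_iv|<\delta/2+4r^{1/2}<\delta .$$
Since $L_i$ is lower triangular with diagonal entries $1$, we can write $P_p(b_i+L_iv)=\ell_i(P_pv)$, where $\ell_i$ is an affine map of $\Cc^p$ which preserves volume.

The $N$ sets $\ell_i(S_i)$ lie in $B_p(\delta)$, whose volume is at most $\pi^p$. Each of them has volume at least $(\pi r^2)^pe^{2n\Sigma}$. So there is $a\in B_p(\delta)$ for which the set $J=\{i:\ a\in\ell_i(S_i)\}$ satisfies
\begin{equation}\label{count}
\#J\ \ge\ Nr^{2p}e^{2n\Sigma}\ \ge\ c(\delta)\,e^{n(h+2\Sigma-p\delta/3)} .
\end{equation}
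We take
$$\Delta=\theta\big(\{a\}\times B_{k-p}(\delta)\big).$$
In the chart $\varphi$ this is a ball of radius $\delta$ in an affine plane, so $\Delta\in X_{k-p}^\delta$. By construction,
\begin{equation}\label{target}
\sigma_n^i(v)\in\Delta\quad\text{whenever } v\in B_k(4r)\text{ and }\ell_i(P_pv)=a .
\end{equation}

\subsubsection{The graphs in $f^{-n}(\Delta)$}

Let $i\in J$. For the maps $g_j$ attached to $x_i$, there is a small orbit $z$ with $\ell_i(P_pz_n)=a$. Apply Lemma \ref{bvp} 2) to $z$, with $q=p$ and $w=(0,y)$, $y\in B_{k-p}(r)$. We get orbits $\zeta(y)=z+u(0,y)$, holomorphic in $y$, with
$$P_p\zeta_n(y)=P_pz_n,\qquad Q_p\zeta_0(y)=Q_pz_0+(0,y).$$
Let $V_i=\sigma_0^i\big(\zeta_0(B_{k-p}(r))\big)$. Since $f^j(\sigma_0^i(\zeta_0(y)))=\sigma_j^i(\zeta_j(y))$, we have
\begin{equation}\label{tube}
f^j(V_i)\subset\sigma_j^i(B_k(4r))\qquad(0\le j\le n).
\end{equation}
In particular $f^j(V_i)$ avoids $I$ for $j<n$. The condition on $\zeta_n$ and (\ref{target}) give $f^n(V_i)\subset\Delta$.

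If $p=k$, then $V_i$ is a point and we put $W_i=V_i$. Otherwise, in the chart $\tau_{x_i}$, the set $V_i$ is parametrized by $\phi=C_0\zeta_0$. The condition on $\zeta_0$ gives $|\zeta_0'(0)v|\ge|v|$. Hence, by Proposition \ref{coord} 1),
$$|\phi|\le4r^{1/2}\le1,\qquad|\phi'(0)v|\ge r^{1/2}|v|\ge r|v| .$$
By Lemma \ref{graph}, $V_i$ contains a holomorphic graph $W_i$, with Lipschitz constant at most $1$, over a ball of radius $r^6=e^{-\delta n}$. In both cases $W_i\in X_{k-p}^{\delta,n}$ and $W_i\subset f^{-n}(\Delta)$.

\subsubsection{End of the proof}

By (\ref{tube}) and Proposition \ref{coord} 1), every point of $f^j(W_i)$ is within distance $Cr^{1/2}\le\delta/2$ of $f^j(x_i)$. As the $x_i$ are $(n,2\delta)$-separated, the graphs $W_i$, $i\in J$, are $(n,\delta)$-separated. Thus $N_{k-p}(n,\delta,\Delta)\ge\#J$, and (\ref{count}) gives
$$\liminf_{n\to\infty}\frac1n\log\sup_{\Delta\in X_{k-p}^\delta}N_{k-p}(n,\delta,\Delta)\ \ge\ h+2\Sigma-\frac{p\delta}{3}$$
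for every small $\delta$. Letting $\delta\to0$ and then $h\to h_\mu(f)$, we obtain
$$h^{top}_{(k-p,k-p)}(f)\ge h_\mu(f)+2\chi_{s+1}+\dots+2\chi_p ,$$
which is the Theorem. \qed

\end{document}
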